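\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\NilBohr}[1]{\mathrm{Nil}_{#1}\text{-}\mathrm{Bohr}_0}

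\title[Nil-Bohr sets and progressions in nilsystems]
{Nil-Bohr Sets and Arithmetic Progressions in Nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in an ergodic nilsystem of any step, the common differences of the three-term progressions in a set of positive measure form a $\NilBohr{2}$ set. This settles the first open case of a conjecture of Host, Kra and Maass. For progressions of any length $k+1$, we prove the conjecture for all metabelian nilsystems, with no bound on the step, and for all nilsystems of step at most $k+1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The conjecture of Host, Kra and Maass}

Katznelson's question asks whether rotations alone decide which sets of integers are sets of topological recurrence \cite{Katznelson}. For multiple recurrence, the role of rotations is taken by nilsystems, and the role of Bohr sets by the Nil-Bohr sets of Host and Kra \cite{HostKra2011}.

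Much is now known about these sets. Huang, Shao and Ye described them by generalized polynomials \cite{HSY}. Host and Kra showed that every $\SG_k^*$ set, that is, every set meeting all sets of sums with gaps at most $k$, is piecewise $\NilBohr{k}$. Cao and Zhao \cite{CaoZhao}, sharpening a theorem of Konieczny \cite{Konieczny}, showed that every $\NilBohr{k}$ set is $\SG_k^*$. Here we consider their relation to arithmetic progressions.

Write $\N=\{1,2,\ldots\}$ and $\Nzero=\N\cup\{0\}$. An \emph{$s$-step nilsystem} $(X,\mu,T)$ is a translation on the quotient of an $s$-step nilpotent Lie group by a discrete cocompact subgroup, with its Haar measure. It is ergodic exactly when it is minimal. We call it \emph{metabelian} if the commutator subgroup of the Lie group is abelian. A subset of $\Nzero$ is a $\NilBohr{k}$ set if it contains $\{n:T^nx\in U\}$ for some point $x$ of a $k$-step nilsystem and some neighbourhood $U$ of $x$. These sets form a filter.

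For a nonempty open subset $U$ of a minimal system, put
\[
 N_k(U)=\{n\in\Nzero:U\cap T^{-n}U\cap\cdots\cap T^{-kn}U\neq\varnothing\}.
\]
A set $R\subseteq\N$ is a \emph{set of $k$-recurrence} for the system if it meets every $N_k(U)$. Huang, Shao and Ye \cite{HSY} proved that every $\NilBohr{k}$ set contains a set $N_k(U)$ coming from a minimal $k$-step nilsystem. Using the decomposition of Bergelson, Host and Kra \cite{BHK}, they also proved that $N_k(U)$ is always $\NilBohr{k}$ up to a set of density zero. They asked whether this exceptional set can be removed. Alweiss \cite{Alweiss} showed that it cannot, already for $k=2$; see also \cite{Green}.

Host, Kra and Maass \cite{HKM} conjectured that a set of $k$-recurrence for all minimal $k$-step nilsystems is a set of $k$-recurrence for minimal nilsystems of every step. By the first result of Huang, Shao and Ye, this says that in a minimal nilsystem $N_k(U)$ is always a $\NilBohr{k}$ set. The statement is immediate when the step is at most $k$. Host, Kra and Maass proved it for $k=1$, and for affine nilsystems on tori. Polynomial recurrence in the affine setting was studied by Hern\'andez \cite{Hernandez}.

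Our first theorem proves the conjecture for $k=2$, and does so for measurable sets.

\begin{theorem}\label{thm:three}
Let $(X,\mu,T)$ be an ergodic nilsystem of any step, and let $\mu(A)>0$. Then there is $c>0$ such that
\[
 \{n\in\Nzero:\mu(A\cap T^{-n}A\cap T^{-2n}A)>c\}
\]
is a $\NilBohr{2}$ set. In particular, a set of $2$-recurrence for all minimal $2$-step nilsystems is a set of $2$-recurrence for all minimal nilsystems.
\end{theorem}

Thus the sets $N_2(U)$, taken over minimal nilsystems of all steps, generate exactly the filter of $\NilBohr{2}$ sets. The second theorem concerns progressions of arbitrary length.

\begin{theorem}\label{thm:long}
Let $k\geq1$, and let $(X,\mu,T)$ be an ergodic nilsystem which is metabelian or has step at most $k+1$. If $\mu(A)>0$, then there is $c>0$ such that
\[
 \{n\in\Nzero:\mu(A\cap T^{-n}A\cap\cdots\cap T^{-kn}A)>c\}
\]
is a $\NilBohr{k}$ set.
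\end{theorem}

The metabelian class contains the affine nilsystems, and it contains non-affine systems of every step $s\geq2$. We do not prove the conjecture in full. The first case not covered is $k=3$ for non-metabelian systems of step $5$.

A set $S\subseteq\Nzero$ is \emph{piecewise Nil-Bohr} if it contains $\{m\in\Theta:T^mx\in U\}$, where $x$ is a point and $U$ a nonempty open subset of a minimal nilsystem, and $\Theta$ contains arbitrarily long intervals. For such sets, the question of Huang, Shao and Ye on three-term progressions has a positive answer.

\begin{corollary}\label{cor:comb}
Let $S$ be piecewise Nil-Bohr, for instance an $\SG_d^*$ set for some $d$. Then
\[
 \{n\in\Nzero:m,\ m+n,\ m+2n\in S\text{ for some }m\}
\]
is a $\NilBohr{2}$ set.
\end{corollary}

\subsection{The joining theorem}

Both theorems come from a description of limits of off-diagonal measures. After a suspension, we may suppose that $X=G/\Gamma$ with $G$ connected and simply connected, and that $T$ is the time-one map of a minimal \emph{nilflow} $x\mapsto\exp(t\tau)x$. Let $\mu_n$ be the image of $\mu$ under
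\[
 x\longmapsto(x,T^nx,\ldots,T^{kn}x).
\]
An ultrafilter on $\N$ is \emph{$k$-null} if it contains $B\cap\N$ for every $\NilBohr{k}$ set $B$. A probability measure on a nilmanifold is \emph{homogeneous} if it is the invariant measure on a compact orbit of a connected subgroup.

\begin{theorem}\label{thm:joining}
Let $G/\Gamma$ carry a minimal nilflow, and let $p$ be a $k$-null ultrafilter. Suppose that $G$ is metabelian, or that $k=2$, or that $G$ has step at most $k+1$. Then
\[
 \lambda=p\text{-}\lim_n\mu_n
\]
is a homogeneous measure on $X^{k+1}$ whose support contains the diagonal.
\end{theorem}

\subsection{Strategy of the proof}

The ultrafilter may be carried by a set of density zero, so characteristic factors do not determine $\lambda$. Equidistribution shows that $\lambda$ is homogeneous, and the task is to locate its support.

The main case is the metabelian one. Let $\gamma$ be the lattice point closest to $n\tau$ in the abelianization. An equation satisfied by $\supp\lambda$ forces $\gamma$ onto an algebraic variety, and the constant in that equation is the limit, modulo one, of a polynomial in $\gamma$. The degree of this polynomial may be as large as the step. Identities of high degree do occur: the determinant of a matrix of any size has vanishing second differences in every direction of rank one. We integrate the identity repeatedly along the variety. This lowers the degree to $k$, up to an error which tends to zero, and a $k$-null ultrafilter annihilates all polynomials of degree $k$ in $\gamma$ that vanish at the origin.

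For $k=2$, a commutator argument reduces an arbitrary group to its metabelian quotient. For step $k+1$, we use the fact that the $k$-jets of paths in $G$ starting at the identity form a $k$-step group.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the background on nilflows, ultrafilters and homogeneous measures. Section~\ref{sec:degree} proves the degree bound. Section~\ref{sec:metabelian} applies it to metabelian flows. Section~\ref{sec:proof} treats the two remaining cases and deduces the recurrence statements.

\section{Nilflows and ultrafilter limits}\label{sec:prelim}

\subsection{Nilsystems and their suspensions}

Let $G$ be a connected, simply connected nilpotent Lie group with a lattice $\Gamma$. We write $\fg=\fg_1\supseteq\fg_2\supseteq\cdots$ for the lower central series of its Lie algebra, and $G_i=\exp\fg_i$.

We use the following standard facts \cite[Chapter~5]{CG}. The set $\log\Gamma$ spans a rational form of $\fg$ and lies between two additive lattices of that form. Every additive lattice of the rational form contains $\log\Gamma'$ for some subgroup $\Gamma'\subseteq\Gamma$ of finite index. A connected subgroup $H$ is \emph{rational} if its Lie algebra is, and this holds exactly when $H\Gamma/\Gamma$ is compact. Commutators of rational ideals are rational.

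For a minimal nilflow, functions orthogonal to the torus factor $G/G_2\Gamma$ have Lebesgue spectrum \cite{AGH,Parry}. By the Riemann--Lebesgue lemma,
\begin{equation}\label{eq:mixing}
 \int f\cdot f'\circ T^n\,d\mu\longrightarrow0\qquad(|n|\to\infty)
\end{equation}
whenever one of $f,f'\in L^2(\mu)$ is orthogonal to that factor.

\begin{lemma}\label{lem:suspension}
The suspension of an ergodic $s$-step nilsystem is a minimal nilflow on $G/\Gamma$, with $G$ connected, simply connected and $s$-step nilpotent. If the nilsystem is metabelian, then so is $G$.
\end{lemma}

\begin{proof}
Let the system be the translation by $a\in L$, and let $N$ be the universal cover of the identity component of $L$. Conjugation by $a$ induces a unipotent automorphism of $N$, which belongs to a unipotent one-parameter group. Form $N\rtimes\Z\subseteq G=N\rtimes\R$. By minimality, $N\rtimes\Z$ acts transitively on the system. The stabilizer $\Gamma$ of a point is discrete, and $G/\Gamma$ is the suspension.

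Apart from the first, the terms of the lower central and derived series of $N\rtimes\Z$ are connected subgroups of $N$. Such a subgroup is trivial if its image in $L$ is trivial. So $N\rtimes\Z$ is $s$-step nilpotent, and it is metabelian if $L$ is. Both properties pass to $G$, in which $N\rtimes\Z$ is Zariski dense.
\end{proof}

\subsection{Ultrafilters concentrated on Nil-Bohr sets}

Fix a $k$-null ultrafilter $p$. It contains $q\N$ for every $q$, so it is free. Many objects below depend on $n$, and we usually omit this from the notation. Limits, the symbols $O(1)$ and $o(1)$, and the words ``almost all'' refer to $p$. By definition, $g^nx\to x$ for every translation $g$ and every point $x$ of a $k$-step nilmanifold.

A family of vectors in a finite-dimensional rational vector space is \emph{divisible} if every lattice of that space contains it for almost all $n$. A polynomial map with rational coefficients and no constant term sends divisible families to divisible families. In particular, a rational polynomial which vanishes along a divisible family vanishes at the origin.

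\begin{lemma}\label{lem:factor}
Let $P$ be a connected, simply connected $k$-step nilpotent Lie group with a lattice $\Lambda$, and let $\theta\in P$. Then $\theta^n=\varepsilon g$, where $\varepsilon\to1$, $g\in\Lambda$, and $\log g$ is divisible.
\end{lemma}

\begin{proof}
The factorization exists because $\theta^n\Lambda\to\Lambda$. If $\Lambda'\subseteq\Lambda$ has finite index, we also have $\theta^n=\varepsilon_1g_1$ with $\varepsilon_1\to1$ and $g_1\in\Lambda'$. Then $gg_1^{-1}\to1$, so $g=g_1\in\Lambda'$ for almost all $n$.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $\sigma\in\R^r$. Then
\begin{equation}\label{eq:gamma}
 n\sigma=\gamma+\delta,\qquad\gamma\in\Z^r\text{ divisible},\quad\delta\to0.
\end{equation}
If $Q$ is a real polynomial on $\R^r$ of degree at most $k$ with $Q(0)=0$, then $Q(\gamma)\to0$ modulo $1$.
\end{lemma}

\begin{proof}
Let $P$ be the group of maps $(x,y)\mapsto(x+v,y+f(x))$ of $\R^r\times\R$, where $f$ is a polynomial of degree less than $k$. It is $k$-step nilpotent, and the pairs $(v,f)$ with integer coefficients form a lattice. Put $F(x)=Q(-x)$ and $\theta=(\sigma,F(\cdot+\sigma)-F)$. Lemma~\ref{lem:factor} gives $\theta^n=(\delta,f_0)(\gamma,f_1)$, where \eqref{eq:gamma} holds, $f_0\to0$, and $f_1$ has integer coefficients. Thus
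\[
 F(x+n\sigma)-F(x)=f_1(x)+f_0(x+\gamma).
\]
At $x=-\gamma$ this reads $F(\delta)-Q(\gamma)=f_1(-\gamma)+f_0(0)$, which proves the lemma.
\end{proof}

\subsection{Limits of homogeneous measures}

The connected group which defines a homogeneous measure is the identity component of the stabilizer of that measure. We call it the \emph{group of the measure}. The image of a homogeneous measure under a homomorphism respecting the lattices is homogeneous, and its group is the image of the original group.

We use the quantitative equidistribution theorem of Green and Tao \cite[Theorem~2.9]{GreenTao} in the following form. Let $H/\Lambda$ be a nilmanifold with $H$ connected and simply connected, let $f$ be a Lipschitz function on it, and let $\epsilon>0$. There are a constant $C$ and finitely many nontrivial continuous homomorphisms $\eta:H\to\R$ with $\eta(\Lambda)\subseteq\Z$ such that, whenever
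\[
 \Bigl|\frac1N\sum_{m=1}^Nf(h^m\Lambda)-\int f\Bigr|>\epsilon,
\]
one of them satisfies $\|\eta(h)\|_{\R/\Z}\leq C/N$.

\begin{lemma}\label{lem:hull}
Let $H_n$ be connected rational subgroups of a connected, simply connected nilpotent Lie group with a lattice $\Lambda$. Let $H$ be the smallest connected rational subgroup containing $H_n$ for almost all $n$. Then the Haar measures of the orbits $H_n\Lambda/\Lambda$ converge to that of $H\Lambda/\Lambda$.
\end{lemma}

\begin{proof}
We may take $H$ as the ambient group. Choose $h_n\in H_n$ whose orbit is equidistributed in $H_n\Lambda/\Lambda$. Suppose that convergence fails for some Lipschitz function. Applying the theorem to $h_n$ and letting $N\to\infty$, we find one nontrivial $\eta$ with $\eta(h_n)\in\Z$ for almost all $n$. Then $\eta$ vanishes modulo $1$ on $H_n\Lambda/\Lambda$, and so it vanishes on the connected group $H_n$. This contradicts the minimality of $H$.
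\end{proof}

We call $H$ the \emph{rational hull} of the groups $H_n$. Write $o=(\Gamma,\ldots,\Gamma)$ for the base point of $X^{k+1}$. The next lemma reduces Theorem~\ref{thm:joining} to the assertion that $o\in\supp\lambda$.

\begin{lemma}\label{lem:positive}
For every minimal nilflow, $\lambda=\lim\mu_n$ is homogeneous. If $o\in\supp\lambda$, then $\supp\lambda$ contains the diagonal, and
\[
 \lim\mu(A\cap T^{-n}A\cap\cdots\cap T^{-kn}A)>0
\]
whenever $\mu(A)>0$.
\end{lemma}

\begin{proof}
Write $(\exp(jn\tau))_{j=0}^k=\varepsilon g$, with $\varepsilon$ bounded and $g\in\Gamma^{k+1}$. Let $\Delta$ be the diagonal subgroup of $G^{k+1}$. Then $\mu_n$ is the translate by $\varepsilon$ of the Haar measure of the orbit $(g\Delta g^{-1})o$. By Lemma~\ref{lem:hull}, $\lambda$ is the translate by $\lim\varepsilon$ of the Haar measure of $Ho$, where $H$ is the rational hull of the groups $g\Delta g^{-1}$. Hence $\lambda$ is homogeneous.

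The measure $\lambda$ is invariant under the diagonal flow. If its support contains $o$, it therefore contains the diagonal, by minimality.

All marginals of $\mu_n$ equal $\mu$, so $\mu_n(A^{k+1})\to\lambda(A^{k+1})$. Suppose that $\lambda(A^{k+1})=0$, and let $K$ be the group of $\lambda$. For every $x\in X$, the point $h(x,\ldots,x)$ lies outside $A^{k+1}$ for Haar-almost every $h\in K$. Fubini's theorem gives
\[
 \mu(h_0^{-1}A\cap\cdots\cap h_k^{-1}A)=0
\]
for almost every $h\in K$. This is impossible, since the left side tends to $\mu(A)$ as $h$ tends to the identity.
\end{proof}

\section{Exponential identities and a degree bound}\label{sec:degree}

In this section we show that one linear relation among $1,e^\gamma,\ldots,e^{k\gamma}$ restricts the degree in $\gamma$ of all the matrix coefficients involved. We begin with a statement about power series. We then produce the relations it requires by integration, first on a complex variety and then along real paths.

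For $m\geq1$, let $a_m=(j^m)_{j=1}^k\in\R^k$. For $0\leq i<k$, put
\[
 R_i(t)=\sum_{m\geq1}\frac{t^{m+i}}{(m+i)!}\,a_m\in\R[[t]]^k.
\]
The $j$th component of $R_0$ is $e^{jt}-1$, and $R_{i+1}$ is the primitive of $R_i$ which vanishes at $0$.

\begin{lemma}\label{lem:division}
Let $N\geq1$. Modulo $t^N$, every element of $\R[[t]]^k$ is the sum of a vector of polynomials of degree less than $k$ and an $\R[t]$-linear combination of $R_0,\ldots,R_{k-1}$.
\end{lemma}

\begin{proof}
The vectors $a_1,\ldots,a_k$ form a basis of $\R^k$. For $1\leq m\leq k$, give the monomial $t^la_m$ the weight $l-m$. Monomials of negative weight have degree less than $k$.

Let $w\geq0$ and $d=\min(w,k-1)$. The monomials of weight $w$ and degree at least $k$ are the $t^{m+w}a_m$ with $k-d\leq m\leq k$. For $0\leq i\leq d$, we have
\[
 t^{w-i}R_i=\sum_{m=1}^k\frac{t^{m+w}a_m}{(m+i)!}+\text{terms of weight greater than }w.
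\]
The square matrix $\bigl(1/(m+i)!\bigr)$, with $k-d\leq m\leq k$ and $0\leq i\leq d$, is invertible. Indeed, after row $m$ is multiplied by $(m+d)!$, its entries are polynomials in $m$ of the distinct degrees $d-i$.

Hence every monomial of weight $w$ has the required form up to terms of larger weight. Monomials of weight at least $N$ are divisible by $t^N$, so the lemma follows by downward induction on $w$.
\end{proof}

Let $V=\R^r$ act linearly on a finite-dimensional real vector space $W$ by commuting nilpotent operators. For a power series $\varphi$ and $v\in V$, the operator $\varphi(v)$ depends polynomially on $v$. For $\psi\in W^*$ we write $\psi\varphi(v)$ for the composition.

Fix $\sigma\in V$ and a $V$-invariant subspace $M\subseteq W$, and let $\gamma,\delta$ be as in \eqref{eq:gamma}. We call a family of elements of $W^*$ \emph{negligible} if, along $p$, it vanishes on $\sigma W$ and its restrictions to $M$ are bounded.

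\begin{proposition}\label{prop:degree}
Let $\psi_1,\ldots,\psi_k\in W^*$, and suppose that $\sum_{j=1}^k\psi_j(e^{j\gamma}-1)$ is negligible. Then, for any power series $\varphi_1,\ldots,\varphi_k$, there is a polynomial map $Q:V\to W^*$ of degree less than $k$ such that
\[
 \sum_{j=1}^k\psi_j\varphi_j(\gamma)-Q(\gamma)
\]
is negligible.
\end{proposition}

\begin{proof}
Let $R_{ij}$ be the $j$th component of $R_i$, and define polynomial maps $E_i:V\to W^*$ by
\[
 E_i(v)=\sum_{j=1}^k\psi_jR_{ij}(v).
\]
Then $E_i(0)=0$, and the hypothesis says that $E_0(\gamma)$ is negligible. Since the operators commute, the derivative in a direction $v'\in V$ satisfies
\begin{equation}\label{eq:derivative}
 \partial_{v'}E_{i+1}(v)=E_i(v)\,v'.
\end{equation}

Let $Z\subseteq\mathbb C^r$ be the smallest algebraic set containing $\gamma$ for almost all $n$. It exists by the Noetherian property, and it is irreducible because $p$ is an ultrafilter. It is the Zariski closure of a set of integer points, so it is defined over $\Q$. As $\gamma$ is divisible, it follows that $0\in Z$.

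\begin{claim}\label{claim:exact}
For every $i$ and every $v\in Z$, we have $E_i(v)\sigma=0$.
\end{claim}

\begin{proof}[Proof of the claim]
For $i=0$, this follows from the hypothesis and the minimality of $Z$. If it holds for $i$, then by \eqref{eq:derivative} the differential of $v\mapsto E_{i+1}(v)\sigma$ vanishes at every point of $Z$. The smooth locus of $Z$ is connected and dense, so this map is constant on $Z$. Its value at $0$ is zero.
\end{proof}

\begin{claim}\label{claim:bounded}
For every $i$, the restrictions $E_i(\gamma)|_M$ are bounded.
\end{claim}

\begin{proof}[Proof of the claim]
Write $\bar v$ for the image of $v$ in $V/\R\sigma$. For large $C$, the semialgebraic set
\[
 \Omega=\{v\in Z\cap V:\|\bar v\|\leq1,\ \|E_0(v)|_M\|\leq C\}
\]
contains $\gamma$ for almost all $n$. We show that each $E_i|_M$ is bounded on $\Omega$.

By cell decomposition, $\Omega$ is a finite union of sets semialgebraically homeomorphic to open cubes or points. Joining the points of each cube to its centre gives a semialgebraic family of paths in $\Omega$, which connect every point to one of finitely many base points. These paths are piecewise $C^1$. By uniform finiteness, each coordinate of $\bar v$ has a bounded number of intervals of monotonicity along them; see \cite[Chapters~3 and~7]{vdD}. Since $\|\bar v\|\leq1$, their projections to $V/\R\sigma$ have uniformly bounded length.

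By Claim~\ref{claim:exact}, for $v\in\Omega$ the functional $E_i(v)v'$ depends only on $\bar v'$. As $M$ is invariant,
\[
 \|E_i(v)v'|_M\|\leq C'\,\|E_i(v)|_M\|\,\|\bar v'\|.
\]
Integrating \eqref{eq:derivative} along the paths shows that $E_{i+1}|_M$ is bounded on $\Omega$ if $E_i|_M$ is. The claim follows by induction.
\end{proof}

Thus every $E_i(\gamma)$ is negligible. Apply Lemma~\ref{lem:division} to $(\varphi_1,\ldots,\varphi_k)$ with $N>\dim W$. It gives one-variable polynomials $q_i$ and a polynomial map $Q$ of degree less than $k$ such that
\[
 \sum_{j=1}^k\psi_j\varphi_j(v)=Q(v)+\sum_{i=0}^{k-1}E_i(v)q_i(v).
\]
Since $\gamma=n\sigma-\delta$ and $E_i(\gamma)\sigma=0$, we have $E_i(\gamma)q_i(\gamma)=E_i(\gamma)q_i(-\delta)$. This family is negligible, because $\delta$ is bounded.
\end{proof}

\section{Limit joinings of metabelian flows}\label{sec:metabelian}

We now prove the metabelian case of Theorem~\ref{thm:joining}. There are three steps. We first describe $\supp\lambda$ by characters of the fibre torus. We then pass to a free metabelian Lie algebra, in which these characters can be divided by the direction of the flow. Finally, Proposition~\ref{prop:degree} determines their values on $\supp\lambda$.

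\begin{proposition}\label{prop:metabelian}
If $G$ is metabelian, then $o\in\supp\lambda$.
\end{proposition}

\begin{proof}
Assume that $G$ is nontrivial. Put $\fm=\fg_2$, and let $V\cong\R^r$ be a rational complement of $\fm$ in $\fg$. Since $\fm$ is abelian, $V$ acts on it by the commuting nilpotent operators $xm=[x,m]$. Write $\tau=\sigma+\beta$ with $\sigma\in V$ and $\beta\in\fm$. Minimality gives $\sigma\neq0$. Let $n\sigma=\gamma+\delta$ as in \eqref{eq:gamma}. By divisibility, $\exp\gamma\in\Gamma$ for almost all $n$.

\medskip
\emph{Step 1: the equations of the support.}
For $0\leq j\leq k$, define $m_j\in\fm$ by
\begin{equation}\label{eq:mj}
 \exp(jn\tau)=\exp(j\delta)\exp(m_j)\exp(j\gamma),
\end{equation}
so that $m_0=0$. Write $m_j=\rho_j+\ell_j$, where $\rho_j$ is bounded and $\ell_j$ belongs to the lattice $\fm_\Z=\log(\Gamma\cap G_2)$. Set
\[
 g=\bigl(\exp(\ell_j)\exp(j\gamma)\bigr)_{j=0}^k,
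 \qquad\rho=\lim\,(\rho_0,\ldots,\rho_k).
\]
By the proof of Lemma~\ref{lem:positive},
\[
 \supp\lambda=\exp(\rho)Ho,
\]
where $H$ is the rational hull of the groups $g\Delta g^{-1}$. Let $\fh$ be its Lie algebra, and put $\fk=\fh\cap\fm^{k+1}$.

It suffices to show that $\rho\in\fk+\fm_\Z^{k+1}$. Fix a linear functional $(\chi_0,\ldots,\chi_k)$ on $\fm^{k+1}$ which vanishes on $\fk$ and takes integer values on $\fm_\Z^{k+1}$. Since $\fk$ is rational, duality reduces our task to proving that
\begin{equation}\label{eq:goal}
 \sum_{j=1}^k\chi_j(m_j)\longrightarrow0\pmod 1.
\end{equation}

For $x\in\fm$, the tuple $\Ad(g)(x,\ldots,x)=(e^{j\gamma}x)_j$ lies in $\fk$. Hence $\sum_{j=0}^k\chi_je^{j\gamma}=0$. This is a rational polynomial identity in the divisible vector $\gamma$, so it also holds at the origin. Subtracting, we obtain
\begin{equation}\label{eq:first}
 \sum_{j=1}^k\chi_j(e^{j\gamma}-1)=0.
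\end{equation}

Put $u_j(x)=(e^{j\ad\gamma}-1)x\in\fm$ for $x\in\fg$. For $x\in V$, we have
\[
 \Ad(g)(x,\ldots,x)=\bigl(x+u_j(x)-x\ell_j\bigr)_j\in\fh.
\]
Taking brackets with these elements shows that $\fk$ is invariant under the diagonal action of $V$. Moreover, for fixed $x$, the tuple $(u_j(x)-x\ell_j)_j$ lies in a single coset of $\fk$ for almost all $n$. Since $m_j-\ell_j$ is bounded, it follows that
\begin{equation}\label{eq:second}
 \sum_{j=1}^k\chi_j\bigl(w(u_j(x)-xm_j)\bigr)=O(1)
\end{equation}
for every fixed $x\in V$ and $w\in\Sym(V)$.

\medskip
\emph{Step 2: division by the direction of the flow.}
Let $s$ be the step of $G$. Let $\ff$ be the free metabelian Lie algebra on $V$, taken modulo all terms of degree greater than $s+1$, and put $W=[\ff,\ff]$. The natural map $\ff\to\fg$ sends $W$ onto $\fm$ and kills the terms of degree $s+1$.

Lift $\beta$ to $W$, and define $\tau$, $m_j$ and $u_j$ in $\ff$ by the same formulas as before. Regard the $\chi_j$ as functionals on $W$. Then \eqref{eq:first} and \eqref{eq:second} remain valid, and the sum in \eqref{eq:goal} is unchanged. From now on we work in $\ff$.

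The commutator ideal of the free metabelian Lie algebra embeds in the free $\Sym(V)$-module $\Sym(V)\otimes V$ by $[x,y]\mapsto x\otimes y-y\otimes x$. This is the Magnus embedding; see \cite{Bahturin}. Therefore the kernel of $\sigma$ on $W$ consists of the terms of degree $s+1$. The $\chi_j$ vanish there, so there are $\psi_j\in W^*$ with
\[
 \chi_j=\psi_j\sigma.
\]

The automorphism $\Ad(\exp(jn\tau))$ fixes $\tau$. By \eqref{eq:mj}, this says that $e^{j\ad\gamma}\tau-\sigma m_j=e^{-j\ad\delta}\tau$. Hence
\begin{equation}\label{eq:sigmam}
 \sigma m_j=u_j(\tau)+o(1).
\end{equation}
Since $e^{j\ad\gamma}$ is an automorphism and $W$ is abelian, we also have
\[
 (e^{j\gamma}-1)[\tau,x]=\sigma u_j(x)-xu_j(\tau)\qquad(x\in V).
\]
These two identities give
\[
 \sum_{j=1}^k\psi_j\bigl((e^{j\gamma}-1)w[\tau,x]\bigr)
 =\sum_{j=1}^k\chi_j\bigl(w(u_j(x)-xm_j)\bigr)+o(1).
\]
Let $M$ be the $V$-invariant subspace of $W$ generated by $[\tau,V]$. By \eqref{eq:second}, the functional $\sum_j\psi_j(e^{j\gamma}-1)$ is bounded on $M$. By \eqref{eq:first}, it vanishes on $\sigma W$. It is therefore negligible.

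\medskip
\emph{Step 3: the value of the character.}
Let $\varphi_j(t)=(e^{jt}-1)/t$, so that $u_j(\tau)=\varphi_j(\gamma)[\gamma,\tau]$. Proposition~\ref{prop:degree} gives
\[
 \sum_{j=1}^k\psi_j\varphi_j(\gamma)=Q(\gamma)+E,
\]
where $\deg Q<k$ and $E$ is negligible. Now
\[
 [\gamma,\tau]=n\sigma\beta+[\tau,\delta].
\]
The first term lies in $\sigma W$. The second lies in $M$ and tends to zero. Hence $E([\gamma,\tau])\to0$, and \eqref{eq:sigmam} yields
\[
 \sum_{j=1}^k\chi_j(m_j)=\sum_{j=1}^k\psi_j(u_j(\tau))+o(1)
 =Q(\gamma)\bigl([\gamma,\tau]\bigr)+o(1).
\]
The main term is a real polynomial in $\gamma$ of degree at most $k$ which vanishes at the origin. Lemma~\ref{lem:polynomial} now gives \eqref{eq:goal}.
\end{proof}

\section{Commutators, jets and recurrence}\label{sec:proof}

This section treats the other two cases of Theorem~\ref{thm:joining} and then derives the recurrence statements. We start with three-term progressions, where we use the commutator argument familiar from Ribet's lemma on subgroups of products.

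\begin{proposition}\label{prop:three}
If $k=2$, then $o\in\supp\lambda$ for every minimal nilflow.
\end{proposition}

\begin{proof}
Let $K\subseteq G^3$ be the group of $\lambda$. Since $p$ is free, \eqref{eq:mixing} shows that the projection of $\lambda$ to any two coordinates is invariant under $G_2\times G_2$. Hence the projection of $K$ to any two coordinates contains $G_2\times G_2$.

Given $a,b\in G_2$, we can thus find elements $(a,1,*)$ and $(b,*,1)$ of $K$. Their commutator is $([a,b],1,1)$. The same applies to the other coordinates, so $K$ contains $F^3$, where $F=[G_2,G_2]$.

The subgroup $F$ is rational and normal, and $G/F$ is metabelian. The image of $\lambda$ in $(G/F\Gamma)^3$ is the corresponding limit for the quotient flow. By Proposition~\ref{prop:metabelian}, its support contains the base point. As $\supp\lambda$ is $F^3$-invariant, it contains $o$.
\end{proof}

\begin{proposition}\label{prop:step}
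If $G$ has step at most $k+1$, then $o\in\supp\lambda$.
\end{proposition}

\begin{proof}
We use induction on $\dim G$. Put $\fg_0=\fg$ and
\[
 \fp=\bigoplus_{i=0}^{k+1}t^i\fg_i\subseteq\fg[t].
\]
Then $P=\exp\fp$ is a group of polynomial paths in $G$ under pointwise multiplication. It contains $G$ as the constant paths, and $\Lambda=\{z\in P:z(\Z)\subseteq\Gamma\}$ is a lattice in it.

The paths with $z(0)=1$ form a rational subgroup. Its quotient by the central subgroup $\exp(t^{k+1}\fg_{k+1})$ is $k$-step nilpotent. Apply Lemma~\ref{lem:factor} in this quotient to $\theta(t)=\exp(t\tau)$, and lift the factorization. We obtain $\theta^n=\varepsilon g$ with $g\in\Lambda$ and
\[
 \varepsilon\to\varepsilon_0=\exp(t^{k+1}b),\qquad\log g=J+t^{k+1}y.
\]
Here $b\in\fg_{k+1}$ is fixed, $y\in\fg_{k+1}$ depends on $n$, and $J$ is a divisible family of polynomials of degree at most $k$.

Let $\nu_n$ be the image of $\mu$ under $x\Gamma\mapsto\theta^nx\Lambda$. Evaluation at $t=0,\ldots,k$ sends $\nu_n$ to $\mu_n$. By Lemma~\ref{lem:hull}, $\nu_n$ converges to the invariant measure on $\varepsilon_0H\Lambda/\Lambda$, where $H$ is the rational hull of the groups $gGg^{-1}$. Since $\varepsilon_0$ is central, $H$ is the group of this limit.

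Each $\nu_n$ is invariant under the shift $z(t)\mapsto z(t+1)$. Hence so is the Lie algebra $\fh$ of $H$. It is then invariant under the logarithm of the shift, which is $d/dt$. Also $\fh\subseteq\bigoplus_{i=0}^kt^i\fg_{i+1}$, since this is a rational ideal of $\fp$ containing $\fg$.

Let $\fa=\{a\in\fg_{k+1}:t^ka\in\fh\}$, a central rational ideal. Differentiation gives $t^i\fa\subseteq\fh$ for $0\leq i\leq k$. By interpolation, $\lambda$ is invariant under $(\exp\fa)^{k+1}$. If $\fa\neq0$, we conclude by applying the induction hypothesis to $G/\exp\fa$.

Suppose that $\fa=0$. Choose a rational linear map $L:\fg[t]\to\fg_{k+1}$ which vanishes on $\fh$ and satisfies $L(t^ka)=a$ for $a\in\fg_{k+1}$. Differentiating $\theta^n=\varepsilon g$ with respect to $t$ gives
\[
 \varepsilon^{-1}\varepsilon'+g'g^{-1}=\Ad(\varepsilon^{-1})(n\tau)=\Ad(g)(n\tau)\in\fh.
\]
The first term tends to $(k+1)t^kb$. The second is $D(J)+(k+1)t^ky$, where $D$ is a rational polynomial map with $D(0)=0$. Applying $L$, we find that
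\[
 y+\frac{L(D(J))}{k+1}\longrightarrow-b.
\]
The left side lies in a fixed lattice, so it equals $-b$ for almost all $n$. Hence $y+b$ is divisible, and so is $\log(\varepsilon_0g)=J+t^{k+1}(y+b)$. It follows that $\varepsilon_0g\in\Lambda$ for almost all $n$. Therefore $\varepsilon_0\in\Lambda$, and $o\in\supp\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joining}]
Combine Lemma~\ref{lem:positive} with Propositions~\ref{prop:metabelian}, \ref{prop:three} and~\ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:three} and~\ref{thm:long}]
Take $k=2$ in the case of Theorem~\ref{thm:three}, and put
\[
 I(n)=\mu(A\cap T^{-n}A\cap\cdots\cap T^{-kn}A).
\]
Replace the system by the time-one map of its suspension, and $A$ by $A\times[0,1)$. This does not change $I(n)$. By Lemma~\ref{lem:suspension}, the resulting nilflow satisfies one of the hypotheses of Theorem~\ref{thm:joining}.

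Suppose that the conclusion fails. Then, for every $0<c<\mu(A)$, the set $\{n\in\N:I(n)\leq c\}$ meets every $\NilBohr{k}$ set. These sets are nested, and the $\NilBohr{k}$ sets form a filter. So there is a $k$-null ultrafilter along which $I(n)\to0$. This contradicts Theorem~\ref{thm:joining} and Lemma~\ref{lem:positive}.

For the last assertion of Theorem~\ref{thm:three}, recall from \cite{HSY} that a set of $2$-recurrence for all minimal $2$-step nilsystems meets every $\NilBohr{2}$ set. Nonempty open sets have positive measure, so such a set meets $N_2(U)$ in every minimal nilsystem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comb}]
Let $S\supseteq\{m\in\Theta:T^mx\in U\}$ as in the definition, and let $n\in N_2(U)$. By minimality, the set of $m$ with $T^mx\in U\cap T^{-n}U\cap T^{-2n}U$ has bounded gaps. One such $m$ satisfies $[m,m+2n]\subseteq\Theta$, and then $m,m+n,m+2n\in S$. So the set of common differences contains $N_2(U)$, which is $\NilBohr{2}$ by Theorem~\ref{thm:three}. Finally, $\SG_d^*$ sets are piecewise Nil-Bohr by \cite[Theorem~2.10]{HostKra2011}.
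\end{proof}

\begin{thebibliography}{99}

\bibitem{Alweiss}
R.~Alweiss, \emph{New obstacles to multiple recurrence}, arXiv:2511.21680.

\bibitem{AGH}
L.~Auslander, L.~Green and F.~Hahn, \emph{Flows on homogeneous spaces}, Annals of Mathematics Studies 53, Princeton University Press, 1963.

\bibitem{Bahturin}
Yu.~A.~Bahturin, \emph{Identical relations in Lie algebras}, VNU Science Press, 1987.

\bibitem{BHK}
V.~Bergelson, B.~Host and B.~Kra, \emph{Multiple recurrence and nilsequences}, with an appendix by I.~Ruzsa, Invent. Math. \textbf{160} (2005), 261--303.

\bibitem{CaoZhao}
Y.~Cao and J.~Zhao, \emph{Nil-Bohr sets and sums with bounded gaps}, arXiv:2608.26568.

\bibitem{CG}
L.~Corwin and F.~P.~Greenleaf, \emph{Representations of nilpotent Lie groups and their applications, Part I}, Cambridge University Press, 1990.

\bibitem{vdD}
L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

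\bibitem{Green}
B.~Green, \emph{On Alweiss's example for multiple recurrence}, arXiv:2607.24594.

\bibitem{GreenTao}
B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{Hernandez}
F.~Hern\'andez, \emph{Multiple polynomial recurrence in Weyl systems}, arXiv:2504.19899.

\bibitem{HostKra2011}
B.~Host and B.~Kra, \emph{Nil-Bohr sets of integers}, Ergodic Theory Dynam. Systems \textbf{31} (2011), 113--142.

\bibitem{HKM}
B.~Host, B.~Kra and A.~Maass, \emph{Variations on topological recurrence}, Monatsh. Math. \textbf{179} (2016), 57--89.

\bibitem{HSY}
W.~Huang, S.~Shao and X.~Ye, \emph{Nil Bohr-sets and almost automorphy of higher order}, Mem. Amer. Math. Soc. \textbf{241} (2016), no.~1143.

\bibitem{Katznelson}
Y.~Katznelson, \emph{Chromatic numbers of Cayley graphs on $\mathbb Z$ and recurrence}, Combinatorica \textbf{21} (2001), 211--219.

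\bibitem{Konieczny}
J.~Konieczny, \emph{Combinatorial properties of Nil-Bohr sets}, Israel J. Math. \textbf{220} (2017), 333--385.

\bibitem{Parry}
W.~Parry, \emph{Spectral analysis of $G$-extensions of dynamical systems}, Topology \textbf{9} (1970), 217--224.

\end{thebibliography}

\end{document}
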